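\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\P{{\cal P}}
\def\L{{\cal L}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\proof{\noindent{\bf Proof}\quad}
\def\qed{\hfill$\square$\par\medskip}

\title{\bf Linear forests and Hamilton packings\\ in complete multipartite multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $t$, a complete multipartite multigraph has a largest subgraph of maximum degree at most $2t$ that splits into $t$ linear forests or Hamilton cycles of almost equal size. This determines the linear arboricity, and the maximum numbers of edge-disjoint Hamilton paths and Hamilton cycles, for all part sizes and all multiplicities. We also prove Gallai's path decomposition conjecture for complete multipartite graphs.
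\end{abstract}

Hamilton decompositions of complete graphs go back to Walecki (see \cite{Als}). For complete multipartite graphs, decompositions into Hamilton cycles were characterised by Laskar and Auerbach \cite{LasAue}, and decompositions into Hamilton paths by Bryant, Hang and Herke \cite{BHH}. The latter showed that such a graph, with $n>1$ vertices and $m$ edges, decomposes into $t$ Hamilton paths exactly when $m=t(n-1)$ and no degree exceeds $2t$. Both theorems require the part sizes to satisfy an equation. Here we prove a packing theorem which contains both, and which holds for arbitrary part sizes, any number $t$ of subgraphs, and any edge multiplicity.

Let $K$ be a complete multipartite graph with $n>1$ vertices, and let $G=\lambda K$ be obtained by replacing each edge with $\lambda\geq1$ parallel edges. A {\em linear forest} is a graph whose components are paths. A union of $t$ linear forests or Hamilton cycles has maximum degree at most $2t$. If $H$ is any subgraph of $G$ with maximum degree at most $2t$, then summing degrees gives one upper bound on its number of edges. Further bounds come from the fact that at most $2t(n-|S|)$ edges of $H$ have an endpoint outside a given set $S$. Thus $H$ has at most
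\[
\nu_t=\min\left\{\Big\lfloor\frac12\sum_{v\in V(G)}\min\{2t,\deg_G(v)\}\Big\rfloor,\ \min_{S\subseteq V(G)}\big(2t(n-|S|)+e(G[S])\big)\right\}
\]
edges. Call a family of graphs {\em balanced} if their numbers of edges differ by at most $1$. Our main result (Theorem \ref{main}) is that $G$ contains a balanced family of $t$ edge-disjoint linear forests or Hamilton cycles with $M$ edges in total if and only if $M\leq\nu_t$.

In particular, the {\em linear arboricity} of $G$, which is the least number of linear forests in a decomposition of $G$, equals
\[
\max\left\{\Big\lceil\frac{\Delta(G)}2\Big\rceil,\Big\lceil\frac{e(G)}{n-1}\Big\rceil\right\},
\]
and we obtain exact conditions for $G$ to contain $t$ edge-disjoint Hamilton paths or cycles (Corollary \ref{cor}). The theorem of \cite{BHH} is the case $\lambda=1$, $M=e(G)=t(n-1)$ of Theorem \ref{main}. Some values for $\lambda=1$, in graphs to which neither earlier theorem applies, are as follows.
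\[
\begin{array}{l|ccc}
\text{part sizes}&\text{linear arboricity}&\text{disjoint Hamilton paths}&\text{disjoint Hamilton cycles}\\ \hline
1,1,1,2&3&2&1\\
1,3,3&3&2&1\\
10,20,25&23&14&14\\
1,2,\ldots,10&27&23&22
\end{array}
\]
A separate, explicit construction shows that $K$ decomposes into at most $\lceil n/2\rceil$ paths (Theorem \ref{gallai}).

Graphs may have loops and parallel edges. A loop adds $2$ to the degree of its vertex, and two parallel edges form a cycle. We write $e(X)$, $\delta(X)$ and $\Delta(X)$ for the number of edges, the minimum degree and the maximum degree of $X$. A {\em factor} is a spanning subgraph. Following \cite{BHH}, if $\P$ is a partition of $V(X)$, then $X^\P$ denotes the graph obtained by identifying the vertices of each class of $\P$ and keeping every edge, so that edges inside a class become loops. The partition of $V(K)$ into parts is $\A$. The union of all the parts of one size is a {\em block}, and $\B$ is the partition into blocks.

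Suppose each vertex $v$ of a graph $X$ has a positive integer {\em capacity} $w(v)$. A component of a factor $F$ is {\em saturated} if $\deg_F(v)=2w(v)$ for all its vertices. We call $F$ {\em good} if $\deg_F(v)\leq 2w(v)$ for all $v$, and $F$ is either connected or has no saturated component. The capacity of a vertex of $X^\P$ is the sum of the capacities in the corresponding class. Vertices of $G$ have capacity $1$, so the good factors of $G$ are precisely its spanning linear forests and its Hamilton cycles.

The proof runs as follows. Lemma \ref{lift} reduces the problem to finding good factors of $G^\B$. To find them, we put the blocks in a suitable order (Lemma \ref{order}). A factor of $G^\B$ is connected if each block except the last has an edge to a later block. The main task is to show that the bound $\nu_t$ can be attained while keeping enough such edges for all $t$ factors. We do this fractionally in Lemma \ref{frac}, round to integers in Lemma \ref{round}, and share out the edges in Lemma \ref{share}. The passage from blocks to parts to vertices, and the switch used in Lemma \ref{lift}, come from \cite{BHH}, and are related to the amalgamation method of Hilton \cite{Hil} and Nash-Williams \cite{NW}. In \cite{BHH} the factors of $K^\B$ are connected by means of a star of multiplicity $2t$, whose existence is derived from the equation $m=t(n-1)$ and the degree bound. Lemmas \ref{order}--\ref{share} replace that step.

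We mention some related work. Akiyama, Exoo and Harary \cite{AEH} conjectured that every simple graph has linear arboricity at most $\lceil(\Delta+1)/2\rceil$. Gao and Shan \cite{GaoSha} proved this for sufficiently large graphs of minimum degree at least $(1+\varepsilon)n/2$, and Christoph et al.\ \cite{CDGHMM} proved the general bound $\Delta/2+O(\log n)$. Since $e(K)/(n-1)\leq(\Delta(K)+1)/2$, our formula implies the conjecture for every complete multipartite graph. It also decides which of the two values allowed by the conjecture occurs.

K\"uhn, Lapinskas and Osthus \cite{KLO} conjectured that a simple graph with minimum degree at least $n/2$ and a $2t$-regular factor has $t$ edge-disjoint Hamilton cycles. This was proved for large graphs with minimum degree at least $(2-\sqrt2+\varepsilon)n$ in \cite{KO}, and an approximate version appears in \cite{FKS}. Corollary \ref{cor} gives the conclusion for all complete multipartite multigraphs, with no condition on the order or the minimum degree. The bounds defining $\nu_t$ are of the kind familiar from Tutte's factor theorem \cite{Tut}.

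Gallai's conjecture (see \cite{Lov}) asserts that a connected simple graph of order $n$ decomposes into at most $\lceil n/2\rceil$ paths. Path decompositions of complete bipartite graphs and of some complete multipartite graphs are studied in \cite{HarSch,Per}, and \cite{ZLH} contains recent progress on other classes. Theorem \ref{gallai} adapts Walecki's zigzag paths to arbitrary part sizes. We do not determine the exact minimum number of paths for every $K$.

Two known tools are needed. The first is the graph case of a theorem of Bryant, in the form given in \cite[Lemma 1]{BHH}.

\begin{lemma}\label{recolour}{\rm(\cite{Bry})}
Let $X$ be an edge-coloured graph, and let $S\subseteq V(X)$ be such that all permutations of $S$ are automorphisms of $X$. The edges that meet $S$ can be recoloured so that each colour keeps its number of edges, each vertex outside $S$ keeps its degree in each colour, and in each colour the degrees of the vertices of $S$ differ by at most $1$.
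\end{lemma}

A family of sets is {\em laminar} if any two of its members are disjoint or nested. Part (a) of the next lemma holds because the incidence matrix of a union of two laminar families is totally unimodular (see \cite[Chapter 41]{Sch}, and also \cite{NW}). Part (b) follows by applying (a) to the constant function $1/t$, removing the resulting class, and using induction on $t$.

\begin{lemma}\label{laminar}
Let $\L$ be the union of two laminar families of subsets of a finite set $E$.
\begin{itemize}
\item[$(a)$] The values of any real function on $E$ can be rounded up or down to integers so that the sum over each member of $\L$ is also rounded up or down.
\item[$(b)$] For any $t\geq1$, the set $E$ can be split into $t$ classes, each of which contains $\lfloor|Y|/t\rfloor$ or $\lceil|Y|/t\rceil$ elements of each $Y\in\L$.
\end{itemize}
\end{lemma}

We now adapt the switch of \cite[Lemma 3]{BHH} to factors that need not be connected and need not use all the edges.

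\begin{lemma}\label{lift}
Let $X$ be a loopless graph with capacities, and let $\P$ be a partition of $V(X)$. Suppose that the capacity is constant on each class and that all permutations of each class are automorphisms of $X$. If $F_1,\ldots,F_t$ are edge-disjoint factors of $X$ and each $F_i^\P$ is good, then $X$ has edge-disjoint good factors with $e(F_1),\ldots,e(F_t)$ edges.
\end{lemma}

\proof
Treat the factors as colours, with one more colour for the unused edges. If Lemma \ref{recolour} is applied to a subset of a class, then each colour keeps its number of edges inside each class and between any two classes. So each $F_i^\P$ remains good and keeps its number of edges. After applying the lemma to each class in turn, we have $\deg_{F_i}(v)\leq2w(v)$ for all $i$ and $v$. Among all families with these properties, choose one with the fewest saturated components in total.

Suppose that $F_1$, say, has a saturated component $D$ which is not spanning. Since $F_1^\P$ is good, $V(D)$ is not a union of classes. Hence some class contains vertices $\alpha\in V(D)$ and $\beta\notin V(D)$. For each $i$, let $R_i$ be a path from $\alpha$ to $\beta$ in $F_i$ if there is one. Failing that, let $R_i$ be a cycle of $F_i$ through $\alpha$ or $\beta$, and if there is no such cycle let $R_i$ be empty. Every vertex of a saturated component lies on a cycle, because all degrees there are even and positive. In particular $R_1$ is a cycle.

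Give each $R_i$ a new colour of its own, apply Lemma \ref{recolour} with $S=\{\alpha,\beta\}$, and reunite the two colours belonging to $F_i$ to form $F_i'$. Each non-empty $R_i$ becomes a path from $\alpha$ to $\beta$. So the degrees of $\alpha$ and $\beta$ in $F_i'$ differ by at most $1$, and since their sum is unchanged, the degree bounds still hold.

Let $U_i$ be the set of vertices in components of $F_i$ that meet $\{\alpha,\beta\}$. The corresponding set for $F_i'$ is also $U_i$, its degree sum is unchanged, and all other components are unchanged. If $R_i$ is non-empty, then $U_i$ is the vertex set of one component of $F_i'$, and this is saturated only if all the old components in $U_i$ were saturated. Thus the number of saturated components does not increase, and for $i=1$ it decreases.

If $R_i$ is empty, then $F_i$ has no saturated component in $U_i$. By the degree sum, a saturated component of $F_i'$ in $U_i$ would contain only one of $\alpha$ and $\beta$, and that vertex would lie on a cycle avoiding the other. Some component of $F_i-\{\alpha,\beta\}$ would then send at least two edges to $\{\alpha,\beta\}$ in $F_i'$, and hence also in $F_i$. This would give a non-empty choice for $R_i$, so there is no such component. The total number of saturated components has therefore decreased, a contradiction.
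\qed

In the next two lemmas $K$ may have just one part, or just one vertex. Let its part sizes be $a_1<\cdots<a_q$, and let $B_j$ be the block formed by the parts of size $a_j$. Then $|B_j|\geq a_j\geq j$ and $\delta(K)=n-a_q$.

We define a second ordering $C_1,\ldots,C_q$ of the blocks recursively. If $q=1$, then $C_1=B_1$. Otherwise, let $C_1',\ldots,C_{q-1}'$ be the ordering for $K-B_q$. Put $C_i=C_i'$ for $i\leq q-2$, and let $C_{q-1},C_q$ be the blocks $C_{q-1}'$ and $B_q$, with a larger one placed last. Thus $C_q$ is a largest block. An edge between $C_i$ and $C_j$ with $i<j$ is a {\em forward edge} of $C_i$.

\begin{lemma}\label{order}
We have $|C_i|\geq i$ for all $i$, and $C_i$ has at least $n-1$ forward edges in $K$ for all $i<q$. If $q\geq2$ and $|C_{q-1}|\geq2$, then $|C_{q-1}||C_q|\geq\delta(K)+2$.
\end{lemma}

\proof
We use induction on $q$, the case $q=1$ being trivial. Let $b=|B_q|$ and $c=|C_{q-1}'|$. Then $b\geq q$ and $c\geq q-1$, which gives the first claim. Since $C_{q-1}'$ is a largest block of $K-B_q$, we have $n\leq(q-1)c+b$, and so
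\[
bc-(n-1)\geq(b-q)(c-1)+(c-q+1)\geq0.
\]
This proves the second claim for $i=q-1$. For smaller $i$, adding $B_q$ increases $n$ by $b$ and gives $C_i$ at least $b$ new forward edges. The last claim follows from $bc\geq n-1$ if $a_q\geq3$. Otherwise $q=a_q=2$, and $b,c\geq2$ gives $bc\geq b+c=n=\delta(K)+2$.
\qed

A {\em weighting} of $K$ assigns a number in $[0,1]$ to each edge. The {\em load} of a vertex is the total weight of its edges, and $f_i$ denotes the total weight of the forward edges of $C_i$. The second sentence of (A) below provides a little slack, which will be needed for rounding.

\begin{lemma}\label{frac}
For each real $\tau$ with $0\leq\tau\leq n-1$, there is a weighting of $K$ in which all loads are at most $\tau$, $f_i\geq\tau$ for all $i<q$, and one of the following holds.
\begin{itemize}
\item[$(A)$] Each vertex $v$ has load $\min\{\tau,\deg_K(v)\}$. Moreover, $f_i\geq\min\{\tau+1,n-1\}$ whenever $|C_i|\geq2$ and, for some $j>i$, the edges between $C_i$ and $C_j$ have average weight greater than $\frac12$.
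\item[$(B)$] For some $k$ with $1\leq k<q$, the set $T=B_1\cup\cdots\cup B_k$ equals $C_1\cup\cdots\cup C_k$, each vertex of $T$ has load $\tau$, the edges inside $T$ have weight $0$, and the edges inside $S=V(K)\setminus T$ have weight $1$.
\end{itemize}
\end{lemma}

\proof
If $q=1$ or $\tau=0$, then a constant weighting satisfies (A). We assume that $q\geq2$ and $\tau>0$, and use induction on $q$. Write $\delta=\delta(K)$ and $b=|B_q|$. Note that in (B) we automatically have $f_i=\tau|C_i|$ for $i\leq k$.

\medskip
\noindent{\bf Case 1.} Suppose $\delta\leq\tau<b$. Then $n-b<a_q\leq b$, so $C_q=B_q$. Let $S=B_q$ and $T=V(K)\setminus S$. Give weight $1$ to the edges inside $S$, weight $0$ to those inside $T$, and weight $\tau/b$ to the others. Vertices of $T$ have load $\tau$, and vertices of $S$ have load at most $\delta$. So we have a weighting of type (B) with $k=q-1$.

\medskip
\noindent{\bf Case 2.} Suppose $\tau\geq\delta$ and $\tau\geq b$. Take the weighting of $K-B_q$ given by induction for $\tau-b$, and give weight $1$ to all edges that meet $B_q$. The old loads increase by $b$, and vertices of $B_q$ have load $\delta\leq\tau$. Also,
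\[
f_i\geq\tau+(|C_i|-1)b\quad\text{for }i\leq q-2,\qquad f_{q-1}=|C_{q-1}||C_q|\geq n-1.
\]
Since $b\geq2$, the new weighting has the required properties and is of the same type as the old one. For later use, these inequalities and Lemma \ref{order} show that if $\tau=\delta$, then
\begin{equation}\label{slack}
f_i\geq\delta+2\quad\text{for all }i<q\text{ with }|C_i|\geq2.
\end{equation}

\noindent{\bf Case 3.} Suppose $\tau<\delta$. Let $y$ be the weighting given by Case 1 or 2 for the value $\delta$. We shall either finish directly, or find $\tau_1>\tau$ and a weighting $z$ such that
\begin{equation}\label{regular}
\text{all loads equal }\tau_1,\text{ and for }i<q\text{ we have }f_i\geq\tau_1,\text{ with }f_i\geq\tau_1+2\text{ if }|C_i|\geq2.
\end{equation}
If $y$ is of type (A), then it comes from Case 2, and by (\ref{slack}) we can take $z=y$ and $\tau_1=\delta$.

Suppose $y$ is of type (B), with associated $k$, $S$ and $T$. Let $\tau_0=|S|-a_{k+1}$, which is the maximum degree of $K[S]$, so that $\tau_0\leq\delta$. For $\sigma\in[\tau_0,\delta]$ and $v\in S$, put
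\[
r_\sigma(v)=\sigma-\deg_{K[S]}(v),\qquad R(\sigma)=\sum_{v\in S}r_\sigma(v).
\]
Since $\sigma\leq\deg_K(v)$, we have $0\leq r_\sigma(v)\leq|T|$. The weighting $y$ shows that $R(\delta)\geq\delta|T|$. On the other hand, $r_{\tau_0}$ vanishes on a part of size $a_{k+1}$, and so $R(\tau_0)\leq\tau_0|T|$. Let $\tau_1$ be the least $\sigma\in[\tau_0,\delta]$ with $R(\sigma)\geq\sigma|T|$. As $R$ is affine, this inequality holds throughout $[\tau_1,\delta]$, with equality at $\tau_1$.

For positive $\sigma\in[\tau_1,\delta]$, alter $y$ by giving each edge between $T$ and $v\in S$ the weight
\[
\frac{\sigma\,r_\sigma(v)}{R(\sigma)}\leq\frac{r_\sigma(v)}{|T|}\leq1.
\]
Vertices of $T$ now have load $\sigma$. Vertices of $S$ have load at most $\sigma$, with equality if $\sigma=\tau_1$. For $i>k$ the value of $f_i$ is unchanged. If $\tau\geq\tau_1$, then $\sigma=\tau$ gives the required weighting, of type (B).

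If $\tau<\tau_1$, let $z$ be the weighting given by $\sigma=\tau_1$. Here $S$ contains at least two parts, since otherwise $\tau_1=\tau_0=0$. Hence $\tau_1\geq\tau_0\geq2$, and (\ref{regular}) holds for $i\leq k$ because $f_i=\tau_1|C_i|$. If $k<i<q$, then $y$ comes from Case 2, and (\ref{regular}) follows from $f_i\geq\delta$ and (\ref{slack}).

Finally, given $z$ satisfying (\ref{regular}), multiply all its weights by $\theta=\tau/\tau_1$. Every load becomes $\tau$, and $f_i\geq\tau$ for $i<q$. If any weight is still greater than $\frac12$, then $\theta>\frac12$, and so $f_i\geq\theta(\tau_1+2)>\tau+1$ whenever $i<q$ and $|C_i|\geq2$. Thus (A) holds.
\qed

From now on $G=\lambda K$, $n>1$ and $t\geq1$.

\begin{lemma}\label{round}
If $2t<\lambda(n-1)$, then $G^\B$ has a factor with at least $\nu_t$ edges in which each $C_i$ has degree at most $2t|C_i|$, and each $C_i$ with $i<q$ has at least $2t$ forward edges.
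\end{lemma}

\proof
Apply Lemma \ref{frac} with $\tau=2t/\lambda$. Let $\mu_{ij}$ be the number of edges joining $C_i$ and $C_j$ in $G^\B$, these being loops if $i=j$. Let $x_{ij}$ be $\lambda$ times the total weight of the corresponding edges of $K$, so that $0\leq x_{ij}\leq\mu_{ij}$. For a symmetric array such as $x$, call $2x_{ii}+\sum_{j\neq i}x_{ij}$ the {\em degree} at $i$, and $\sum_{j>i}x_{ij}$ the {\em forward sum} at $i$. We need a symmetric integer array with entries between $0$ and $\mu_{ij}$ and with suitable degrees and forward sums.

In type (B), only the entries between $T$ and $S$ can fail to be integers. Round the matrix $(x_{ij})_{i\leq k<j}$ by Lemma \ref{laminar}(a), using its rows and its columns as the two families. Its row sums are the integers $2t|C_i|$ and are preserved, as are all integer upper bounds on its entries and column sums. The resulting factor has $2t|T|+e(G[S])\geq\nu_t$ edges and is as required.

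In type (A), the degree at $i$ is the integer $D_i=\sum_{v\in C_i}\min\{2t,\deg_G(v)\}$. Let $\phi_i$ be the integer part of the forward sum at $i$, so that $\phi_i\geq2t$ for $i<q$.

We first round to half-integers. Apply Lemma \ref{laminar}(a) to the symmetric matrix with off-diagonal entries $x_{ij}$ and diagonal entries $2x_{ii}$. One family consists of the rows and their portions to the right of the diagonal, and the other consists of the columns and their portions below the diagonal. If $(y_{ij})$ is the rounded matrix, put $z_{ij}=(y_{ij}+y_{ji})/2$ for $i\neq j$, and $z_{ii}=y_{ii}/2$. Then $0\leq z_{ij}\leq\lceil x_{ij}\rceil\leq\mu_{ij}$, and at each $i$ the array $z$ has degree $D_i$ and forward sum at least $\phi_i$.

Form a graph $\Gamma$ with vertices $i^+$ and $i^-$ for $1\leq i\leq q$. For each non-integer $z_{ij}$ with $i<j$ include the edge $i^+j^-$, and for each non-integer $z_{ii}$ include a loop at $i^-$. Since $D_i$ is an integer, the degrees of $i^+$ and $i^-$ have the same parity. If they are odd, join $i^+$ to $i^-$ by a path of length $2$ through a new vertex. All degrees in $\Gamma$ are now even.

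In each component of $\Gamma$ that has edges, take an Euler tour starting at some vertex $v^-$. Label its edges alternately with $+\frac12$ and $-\frac12$, starting with either sign, and add the labels to the corresponding entries of $z$. All entries become integers. The two labels on each added path cancel. Hence a forward sum changes only if it was not an integer, and then only by $\frac12$, so it remains at least $\phi_i$. A tour of even length changes no degree. A tour of odd length changes only the degree at $v$, by $+1$ or $-1$ according to our choice of starting sign. In that case we call $v$ {\em odd}. An odd index $v$ satisfies $|C_v|\geq2$, because if $|C_v|=1$, then $v=1$ by Lemma \ref{order}, and $1^-$ is isolated in $\Gamma$.

Pair off the odd indices, leaving at most one over. For a leftover index, choose the sign that lowers its degree. For each pair $v<w$, proceed as follows.
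\begin{itemize}
\item If $z_{vw}\leq\mu_{vw}-1$, choose the signs that lower both degrees, and then add $1$ to the rounded entry $(v,w)$. This entry remains at most $\mu_{vw}$.
\item Otherwise, choose the signs that raise both degrees, and then subtract $1$ from the rounded entry $(v,w)$, which is at least $\mu_{vw}-1\geq1$. In this case $x_{vw}>\mu_{vw}-1\geq\mu_{vw}/2$. So (A) gives $\phi_v\geq\min\{2t+\lambda,\lambda(n-1)\}\geq2t+1$, and the forward sum at $v$ remains at least $2t$.
\end{itemize}
The degree at each $i$ is now $D_i\leq2t|C_i|$, except that one degree may be smaller by $1$. The corresponding factor therefore has $\lfloor\frac12\sum_iD_i\rfloor\geq\nu_t$ edges.
\qed

\begin{lemma}\label{share}
The graph $G^\B$ contains a balanced family of $t$ edge-disjoint good factors with at least $\nu_t$ edges in total.
\end{lemma}

\proof
Any factor of $G^\B$ can be oriented as follows. At each vertex, pair up as many as possible of the ends of its forward edges, and then pair up the remaining edge-ends, leaving at most one unpaired. The pairs link the edges into trails, and we direct the edges along these trails. At each vertex the indegree and outdegree then differ by at most $1$, and if the vertex has $f$ forward edges, at least $\lfloor f/2\rfloor$ of them are directed outwards. Call this an {\em even} orientation.

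Suppose first that $t\leq\lambda(n-1)$. We claim that $G^\B$ has an oriented factor $Q$ with at least $\nu_t$ edges such that
\begin{itemize}
\item[(i)] each $C_i$ has indegree and outdegree at most $t|C_i|$; and
\item[(ii)] each $C_i$ with $i<q$ has at least $t$ forward edges directed outwards.
\end{itemize}
If $2t<\lambda(n-1)$, take an even orientation of the factor in Lemma \ref{round}. Otherwise let $Q=G^\B$, noting that $e(G)\geq\nu_t$, and put $s=2t-\lambda(n-1)$. Then $0\leq s\leq\lambda(n-1)$. By Lemma \ref{order}, each $C_i$ with $i<q$ has at least $\lambda(n-1)$ forward edges. Direct $s$ of them outwards from each such $C_i$, and give all remaining edges an even orientation. Property (ii) holds because $s+\lfloor(\lambda(n-1)-s)/2\rfloor=t$. Of the edges directed first, at most $s$ leave $C_i$ and at most $(i-1)s$ enter it. Since $i\leq|C_i|$, the indegree and outdegree of $C_i$ are each at most
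\[
\Big\lceil\frac{\lambda(n-1)|C_i|+s|C_i|}{2}\Big\rceil=t|C_i|.
\]
This proves the claim.

Apply Lemma \ref{laminar}(b) to $E(Q)$. The first family consists of $E(Q)$ itself, the set of edges leaving each $C_i$, and the set of forward edges leaving each $C_i$. The second consists of the set of edges entering each $C_i$. We obtain a balanced family of $t$ factors. In each of them, $C_i$ has degree at most $2|C_i|$ by (i), and has a forward edge if $i<q$ by (ii). Each factor is therefore connected and good.

Now suppose that $t>\lambda(n-1)$. In an even orientation of $G^\B$, the indegree and outdegree of $C_i$ are at most $t\lceil|C_i|/2\rceil$. The same application of Lemma \ref{laminar}(b) splits $G^\B$ into a balanced family of $t$ factors in which $C_i$ has degree at most $2\lceil|C_i|/2\rceil$. This is at most $2|C_i|$, with equality only if $|C_i|=1$. At most one block has size $1$, and it has no loops, so no component is saturated.
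\qed

\begin{theorem}\label{main}
Let $K$ be a complete multipartite graph with $n>1$ vertices, and let $\lambda,t\geq1$ and $M\geq0$ be integers. Then $\lambda K$ contains $t$ edge-disjoint subgraphs with $M$ edges in total, each of which is a linear forest or a Hamilton cycle and has $\lfloor M/t\rfloor$ or $\lceil M/t\rceil$ edges, if and only if $M\leq\nu_t$.
\end{theorem}

\proof
Necessity was shown when $\nu_t$ was defined. For sufficiency, take the factors of $G^\B$ given by Lemma \ref{share}, and identify the edges of $G$, $G^\A$ and $G^\B$ in the natural way. The graph $G^\A$ is loopless, and parts of equal size have equal capacity and can be permuted by automorphisms of $G^\A$. Applying Lemma \ref{lift} to $G^\A$, with the parts grouped by size, gives edge-disjoint good factors of $G^\A$ with the same numbers of edges. Applying it again, to $G$ and the partition $\A$, gives edge-disjoint good factors of $G$ with the same numbers of edges.

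These are linear forests or Hamilton cycles, and they form a balanced family with at least $\nu_t$ edges. Repeatedly delete an edge from a largest member until $M$ edges remain.
\qed

\begin{corollary}\label{cor}
Let $G=\lambda K$ have $n>1$ vertices and $m$ edges, and let $t\geq1$.
\begin{itemize}
\item[$(a)$] The maximum number of edges in a union of $t$ linear forests of $G$ is $\min\{t(n-1),\nu_t\}$.
\item[$(b)$] $G$ decomposes into $t$ linear forests if and only if $\Delta(G)\leq2t$ and $m\leq t(n-1)$. In that case there is a balanced decomposition.
\item[$(c)$] $G$ has $t$ edge-disjoint Hamilton paths if and only if $\sum_v\max\{0,2t-\deg_G(v)\}\leq2t$ and $e(G[S])\geq t(2|S|-n-1)$ for all $S\subseteq V(G)$.
\item[$(d)$] $G$ has $t$ edge-disjoint Hamilton cycles if and only if $\delta(G)\geq2t$ and $e(G[S])\geq t(2|S|-n)$ for all $S\subseteq V(G)$, and this holds if and only if $G$ has a $2t$-regular factor.
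\end{itemize}
\end{corollary}

\proof
A linear forest has at most $n-1$ edges, and if $M\leq t(n-1)$, then no subgraph in Theorem \ref{main} is a Hamilton cycle. This gives (a). It also gives (b), since $\Delta(G)\leq2t$ implies $m\leq\nu_t$. The inequalities in (c) say that $t(n-1)\leq\nu_t$, and those in (d) say that $tn\leq\nu_t$. So we apply the theorem with $M=t(n-1)$ and $M=tn$, respectively. Finally, a $2t$-regular factor has $tn$ edges, so its existence implies $tn\leq\nu_t$.
\qed

It is natural to ask for subgraphs with arbitrary prescribed numbers of edges, subject to any $k$ of these numbers summing to at most $\nu_k$. That statement is false. For $\lambda=1$ and part sizes $1,1,1,6$, the values of $\nu_1,\ldots,\nu_4$ are $6,12,18,21$, so the numbers $6,6,6,3$ satisfy the condition. However, a subgraph with six edges and maximum degree $2$ uses no edge between parts of size $1$. The fourth subgraph would thus have to be a triangle.

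We finish with decompositions into paths.

\begin{theorem}\label{gallai}
Every complete multipartite graph $K$ with $n$ vertices can be decomposed into at most $\lceil n/2\rceil$ paths.
\end{theorem}

\proof
Number the vertices $1,\ldots,n$ so that each part is an interval. In the complete graph on these vertices, consider the zigzag paths
\[
2c,\ 1,\ 2c-1,\ 2,\ \ldots\qquad\text{and}\qquad u,\ n,\ u+1,\ n-1,\ \ldots
\]
with vertex sets $[1,2c]$ and $[u,n]$, respectively. The first consists of all edges $\{i,j\}$ with $i+j\in\{2c,2c+1\}$, and the second of all those with $i+j\in\{n+u,n+u+1\}$. Thus the paths with $1\leq c\leq n/2$, together with those with $1\leq u\leq n$ and $u\equiv n\pmod 2$, decompose the complete graph.

Successive edges of a zigzag span nested, decreasing intervals. So once an edge lies inside a part, all later edges do too. The edges of $K$ in each zigzag therefore form an initial subpath, which we take to be the first vertex alone if there are no such edges. Call these subpaths $L_c$ and $R_u$. They decompose $K$. If $n$ is even, then $L_c$ and $R_{2c}$ both start at $2c$ and have no other common vertex. Their unions for $1\leq c\leq n/2$ give the required paths.

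Suppose $n$ is odd. Let $\pi$ be the permutation that exchanges $2c$ and $2c+1$ whenever they lie in the same part, and fixes all other vertices. Replace each edge $\{i,j\}$ of $K$, where $i<j$, by $\{\pi(i),j\}$. Since $\pi$ preserves the parts, this operation permutes $E(K)$.

In a non-trivial $L_c$ or $R_u$, each vertex is either {\em low} (smaller than its neighbours) or {\em high} (larger than its neighbours). The last edge joins the largest low vertex to the smallest high vertex, and it is an edge of $K$. Hence every low vertex lies in an earlier part than every high vertex. Our operation applies $\pi$ to the low vertices and fixes the high ones, so it takes $L_c$ and $R_u$ to paths $L_c'$ and $R_u'$. In the trivial cases, let $L_c'$ be the vertex $2c$ and let $R_u'$ be the vertex $\pi(u)$. The new paths decompose $K$. Also, $L_c'$ starts at $2c$ and lies in $[1,2c]$, while $R_{2c+1}'$ starts at $\pi(2c+1)$ and has all its other vertices in $[2c+2,n]$.

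Let $1\leq c\leq(n-1)/2$. If $2c$ and $2c+1$ lie in the same part, then $L_c'\cup R_{2c+1}'$ is a path. Otherwise $\pi$ fixes both vertices, and $\{2c,2c+1\}$ is an edge of $K$ fixed by our operation. As its endpoints are consecutive, it is the last edge of the path that contains it. Delete every such edge from its path, which changes no starting vertex, and use it to join $L_c'$ to $R_{2c+1}'$ instead. We obtain one path for each $c$. Together with what remains of $R_1'$, and after discarding trivial paths, these form a decomposition of $K$ into at most $(n+1)/2$ paths.
\qed

\end{document}
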